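# Rough structure for excluding a graph of small tree-width

Claude

*Autonomous unpublished manuscript*

**Abstract.** We describe the graphs with no $H$ minor in terms of the tree-width of $H$, rather than its size. If $H$ has tree-width less than $k$, they can be built from graphs with no $K_{225k}$ minor by two operations. One is a clique-sum of order less than $225k$, which may be used without limit. The other adds a vertex set whose torso is nearly embeddable in a surface, and is used in a bounded number of rounds. If $H$ is planar, these torsos can be taken to have bounded path-width. If $H$ is $k$-outerplanar, then, with sums of order bounded in terms of $k$, we can also start from graphs of bounded size. This gives a scale of rough structure theorems from the exclusion of a forest to the exclusion of a planar graph. Each theorem has a converse.

## 1 Introduction

Graphs in this paper are finite and simple. A *tree-decomposition* of $G$ consists of a tree $T$ and a *bag* $W_x\subseteq V(G)$ for each node $x$ of $T$, such that every edge has both ends in some bag, and the nodes whose bags contain a given vertex form a non-null subtree. For $xy\in E(T)$, the set $W_x\cap W_y$ is an *adhesion*. The *torso* at $x$ is obtained from $G[W_x]$ by making each adhesion at $x$ a clique. Tree-width and path-width are defined as usual. Robertson and Seymour [15, 16, 19] proved:

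**1.1** *For every forest $H$, the graphs with no $H$ minor have bounded path-width.*

**1.2** *For every planar graph $H$, the graphs with no $H$ minor have bounded tree-width.*

**1.3** *For every graph $H$ there exists $m$ such that every graph with no $H$ minor has a tree-decomposition whose adhesions have size at most $m$ and whose torsos are $m$-nearly-embeddable.*

Here a graph is *$m$-nearly-embeddable* if deleting at most $m$ vertices leaves a subgraph of some $G_0\cup G_1\cup\dots\cup G_r$, where $r\le m$ and:

- $G_0$ is drawn in a surface of Euler genus at most $m$, and the *vortices* $G_1,\dots,G_r$ are pairwise disjoint;
- each vortex meets $G_0$ in vertices $v_1,\dots,v_\ell$ that lie in order on the boundary of a disc, these discs being disjoint from each other and otherwise disjoint from the drawing; and
- this vortex has a path-decomposition $(W_1,\dots,W_\ell)$ of width at most $m$ with $v_j\in W_j$ for each $j$.

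Chudnovsky, Codsi, Divoux, Seymour and Yepremyan [2] call such results *rough structure theorems*: excluding a graph of some type forces a structure, and the structure excludes a larger graph of that type. They ask for the theorems that lie between 1.1 and 1.2. They describe the two-connected series-parallel graphs, and the three-connected graphs of tree-width three, that exclude a series-parallel graph, and they announce a theorem for excluding a series-parallel graph from general graphs.

An *ideal* is a class of graphs closed under taking minors. By 1.2, every ideal of planar graphs other than the whole class has bounded tree-width. So all the intermediate types are covered by one question: what follows from excluding a graph of tree-width less than $k$?

The closest earlier result is due to Rambaud [13], extending the theorem of Huynh, Joret, Micek, Seweryn and Wollan [8] on ladders. He showed that graphs with no $k\times \ell$ grid minor can be built by clique-sums of order less than $2k-1$ and boundedly many rounds of adding a vertex. This applies only to certain planar graphs $H$ of small path-width. Dang and Thomas [3], and Huynh, Joret, Micek and Wood [9], treated two-connected graphs that exclude both an apex-forest and an outerplanar graph. See also Geelen and Joeris [5] on decompositions with small adhesions, and [4] for a refinement of 1.2 in terms of the tree-depth of $H$.

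We give an answer for all $k$ and all $H$, planar or not, with no assumption on the graph being decomposed.

## 2 Statement of results

If $X\subseteq V(G)$, the *torso* of $X$ is the graph on $X$ in which $u,v$ are adjacent if $G$ has a path between them with no internal vertex in $X$. If this torso belongs to a class $\mathcal L$, we call $X$ an *$\mathcal L$-layer*. A *sum of order $s\ge0$* of two graphs is formed by identifying an $s$-vertex clique of one with an $s$-vertex clique of the other, and possibly deleting some edges of this clique.

Given classes $\mathcal B,\mathcal L$ and an integer $c\ge1$, define $\mathcal D_m=\mathcal D_m(\mathcal B,c,\mathcal L)$ as follows:

- $\mathcal D_0$ is the closure of $\mathcal B$ under sums of order less than $c$;
- $\mathcal D_{m+1}$ is the closure, under these sums, of the class of graphs $G$ that have an $\mathcal L$-layer $X$ with $G\setminus X\in\mathcal D_m$.

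We use four classes: $\mathcal K_c$, the graphs with no $K_c$ minor; $\mathcal N_m$, the $m$-nearly-embeddable graphs; $\mathcal P_m$, the graphs of path-width at most $m$; and $\mathcal V_m$, the graphs with at most $m$ vertices. Note that $\mathcal P_m\subseteq\mathcal N_{m+1}$, using one vortex. Our main result is:

**2.1** *Let $k\ge1$ and $c=225k$. For every graph $H$ of tree-width less than $k$, there exists $m$ such that every graph with no $H$ minor belongs to $\mathcal D_m(\mathcal K_c,c,\mathcal N_m)$.*

Thus the only sums that need to be iterated without bound have order linear in the tree-width of $H$, however large $H$ is. One can go on to apply 1.3 to the graphs in $\mathcal K_c$, with parameters polynomial in $k$ by [6].

When a planar graph is excluded, the layers are much simpler. In the next two results we may take $H'=H$ if $H$ is planar.

**2.2** *Let $k\ge1$ and $c=225k$. If $H$ has tree-width less than $k$ and $H'$ is planar, there exists $m$ such that every graph with no $H$ or $H'$ minor belongs to $\mathcal D_m(\mathcal K_c,c,\mathcal P_m)$.*

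**2.3** *Let $k\ge1$ and $c=225k$. If $H$ has path-width less than $k$ and $H'$ is planar, there exists $m$ such that every graph with no $H$ or $H'$ minor belongs to $\mathcal D_m(\mathcal K_c,c,\mathcal V_1)$.*

A graph is *$k$-outerplanar* if it has a planar drawing in which nothing is left after $k$ rounds of deleting the vertices incident with the infinite region. For these we obtain a description in which no excluded minor remains.

**2.4** *For every $k\ge1$ there exists $c$ such that, for every $k$-outerplanar graph $H$, there exists $m$ such that every graph with no $H$ minor belongs to $\mathcal D_m(\mathcal V_c,c,\mathcal P_m)$.*

The converses are proved in Section 8. The structure in 2.2 excludes a graph of tree-width less than $2c$; that in 2.3 excludes a graph of path-width less than $2c$; and that in 2.4 excludes a graph whose outerplanarity is bounded in terms of $c$. Since $\mathcal N_m$ is not closed under minors, the converse of 2.1 is a statement about ideals:

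**2.5** *Let $\mathcal I$ be an ideal. If some graph of tree-width less than $k$ is not in $\mathcal I$, then $\mathcal I\subseteq\mathcal D_m(\mathcal K_{225k},225k,\mathcal N_m)$ for some $m$. If $c\ge3$ and $\mathcal I\subseteq\mathcal D_m(\mathcal K_c,c,\mathcal N_m)$ for some $m$, then some graph of tree-width less than $2c$ is not in $\mathcal I$.*

So the linear dependence on $k$ is best possible. We have not optimized the constant.

There are two limitations. Our theorems lose something in the value of $k$, so they do not imply the exact results proved or announced in [2]. Also, the graph supplied by the converse of 2.2 is not planar. For planar graphs of small tree-width and large outerplanarity, we do not obtain a description with a planar converse.

As in [2], we assign a score and show that it drops as we decompose. Our score is the greatest height of a "tower". After splitting along small separations between clique minors, either the highest towers can be destroyed by boundedly many rounds of layers, or many of them can be joined into a higher tower.

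Several tools are adapted from elsewhere. The contraction argument in 4.1 is that of Robertson and Seymour [18]. Chains of minimum separators are used as in [10], and linked chains of separations as in [1]. Layers of bounded path-width are studied in [7], and doubling a graph to turn grids into cliques appears in [14].

## 3 Rank

We often write $U$ for $G[U]$. A *connected set* is a non-empty vertex set that induces a connected subgraph, and $N(U)$ is the set of vertices outside $U$ with a neighbour in $U$. A *separation* is a pair $(A,B)$ with union $V(G)$ and with no edge between $A\setminus B$ and $B\setminus A$; its *order* is $|A\cap B|$.

Throughout this section, $w\ge1$, and $\mathcal L$ is a class closed under subgraphs with $\mathcal V_w\subseteq\mathcal L$. The graph $G$ has a tree-decomposition whose adhesions have size at most $w$ and whose torsos are in $\mathcal L$. "Layer" means $\mathcal L$-layer. If $X$ is a layer of $G$ then $X\cap U$ is a layer of $U$. In particular, every bag or adhesion meets $U$ in a layer of $U$.

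Let $\mathcal F$ be a family of connected sets. The *rank* $\rho_{\mathcal F}(U)$ is the least number of rounds needed to leave no member of $\mathcal F$ included in $U$, where in one round we delete one layer from each component. Rank is monotone in $U$, it is the maximum of the ranks of the components, and deleting a layer reduces it by at most one. Also:

- (R1) If $\rho_{\mathcal F'}(U)\le i$, and $\rho_{\mathcal F}(C)\le j$ for every connected $C\subseteq U$ that includes no member of $\mathcal F'$, then $\rho_{\mathcal F}(U)\le i+j$.
- (R2) Consequently, if every member of $\mathcal F$ included in $U$ includes a member of $\mathcal F_1\cup\dots\cup\mathcal F_s$, then $\rho_{\mathcal F}(U)\le\sum_i\rho_{\mathcal F_i}(U)$.

A *chain* is a sequence of separations $(A_0,B_0),\dots,(A_N,B_N)$ of order at most $w$, with $A_{i-1}\subseteq A_i$ and $B_{i-1}\supseteq B_i$ for each $i$. Write $S_i=A_i\cap B_i$. The $i$th *gap* is $A_i\cap B_{i-1}$; its *boundary* is $S_{i-1}\cup S_i$, and the rest is its *interior*. Distinct interiors are disjoint and have no edges between them. The chain is *linked* if all the sets $S_i$ have the same size $s$, and $B_0\cap A_N$ contains $s$ disjoint paths from $S_0$ to $S_N$.

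**3.1** *Let $r,N\ge1$. If $\rho_{\mathcal F}(U)\ge r+2N$, then $U$ has a chain with $N$ gaps, each with interior of rank more than $r$. If $\rho_{\mathcal F}(U)$ is large enough in terms of $r,N,w$, the chain can be chosen linked.*

**Proof.** Restrict the tree-decomposition to $U$, and root it at a new leaf with empty bag. For an edge $e$ of the tree, let $B_e$ be the union of the bags below $e$, and $A_e$ the union of the others. Put $g(e)=\rho_{\mathcal F}(U\setminus A_e)$. Deleting the bag at the lower end of $e$ shows that $g(e)\le1+\max g(f)$, over the edges $f$ immediately below $e$ (where the empty maximum is zero). So along some downward path, $g$ is non-increasing and takes every value from $\rho_{\mathcal F}(U)$ to $1$.

Choose $e_0,\dots,e_N$ on this path with $g(e_i)=r+2(N-i)$. They give a chain; let $I_i$ be the interior of its $i$th gap. Deleting the adhesion at $e_i$ shows that
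$$g(e_{i-1})\le1+\max\big(\rho_{\mathcal F}(I_i),\,g(e_i)\big),$$
and so $\rho_{\mathcal F}(I_i)>r$.

For the second assertion, take a very long chain, and use induction on the maximum order $s$ of its separations; the case $s=0$ is trivial. Divide the chain into blocks of $N$ gaps, leaving one unused gap between consecutive blocks. If some block contains $s$ disjoint paths from its first separator to its last, it is a linked chain. Otherwise, Menger's theorem gives a separation of order less than $s$ nested between the first and last separations of each block. These form a long chain, each of whose interiors includes the interior of an unused gap. This proves 3.1. ∎

The next two results show that if $\mathcal F$ has large rank, then a set of disjoint paths can be rerouted to avoid some member of $\mathcal F$.

**3.2** *Suppose that $\mathcal P_{4w}\subseteq\mathcal L$. Let $C$ be a connected set, and let $Z_1,Z_2\subseteq C$ be non-empty. If every member of $\mathcal F$ included in $C$ meets every $Z_1$–$Z_2$ path of $C$, then $\rho_{\mathcal F}(C)\le2w+4$.*

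**Proof.** Let $\lambda\ge1$ be the maximum number of disjoint $Z_1$–$Z_2$ paths of $C$. We prove that $\rho_{\mathcal F}(C)\le4+\max(0,2w+1-\lambda)$, by downward induction on $\lambda$.

Suppose first that $\lambda>2w$ and $\rho_{\mathcal F}(C)\ge5$. By 3.1 there is a chain in $C$ with two gaps, each with a member of $\mathcal F$ in its interior. Some $Z_1$–$Z_2$ path avoids the boundary of the first gap. It meets the first member, so it lies in the first interior. But then it misses the second member, a contradiction.

Now let $\lambda\le2w$. Take a maximal nested sequence $(A_1,B_1),\dots,(A_\ell,B_\ell)$ of distinct separations of $C$ of order $\lambda$, with $Z_1\subseteq A_i$ and $Z_2\subseteq B_i$. Let $S_i=A_i\cap B_i$ and $X=\bigcup S_i$, and let $A_0,S_0,B_{\ell+1},S_{\ell+1}$ be empty. The sets $S_i\cup S_{i+1}$ form a path-decomposition of the torso of $X$, so $X$ is a layer of $C$.

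Let $D$ be a component of $C\setminus X$ that includes a member of $\mathcal F$. For some $i$, the set $D$ is disjoint from $A_i\cup B_{i+1}$, and its neighbours in $C$ lie in $S_i\cup S_{i+1}$. For $j=1,2$, let $R_j$ be the union of the components of $C\setminus D$ that meet $Z_j$. These two sets are disjoint, since $D$ meets every $Z_1$–$Z_2$ path.

The $\lambda$ disjoint paths join each vertex of $S_i$ to $Z_1$ within $A_i$. Since $C$ is connected, it follows that $A_i\subseteq R_1$, and similarly $B_{i+1}\subseteq R_2$. Every component of $C\setminus D$ meets $S_i\cup S_{i+1}$, and so $R_1\cup R_2=C\setminus D$.

Let $Z_j'$ be the set of vertices of $D$ that belong to $Z_j$ or have a neighbour in $R_j$. Every member of $\mathcal F$ included in $D$ meets every $Z_1'$–$Z_2'$ path of $D$, because such a path extends through $R_1$ and $R_2$ to a $Z_1$–$Z_2$ path.

Suppose that $(A,B)$ is a separation of $D$ of order at most $\lambda$, with $Z_1'\subseteq A$ and $Z_2'\subseteq B$. Then $(R_1\cup A,R_2\cup B)$ separates $Z_1$ from $Z_2$ in $C$, so has order exactly $\lambda$. It can be inserted in our sequence, a contradiction. Thus $D$ contains more than $\lambda$ disjoint $Z_1'$–$Z_2'$ paths, and the inductive hypothesis applies to $D$. This proves 3.2. ∎

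**3.3** *Suppose that $\mathcal P_{4w}\subseteq\mathcal L$, and that $U$ contains $p$ disjoint $Z_1$–$Z_2$ paths, where $Z_1,Z_2\subseteq U$. Let $\mathcal E$ be the family of connected sets $M\subseteq U$ such that $U\setminus M$ does not contain $p$ disjoint $Z_1$–$Z_2$ paths. Then $\rho_{\mathcal E}(U)\le p(2w+4)$.*

**Proof.** Let $\kappa(M)$ be the maximum number of disjoint $Z_1$–$Z_2$ paths of $U\setminus M$, and let $\mathcal E_r$ be the family of connected $M\subseteq U$ with $\kappa(M)<r$. So $\mathcal E_0$ is empty and $\mathcal E_p=\mathcal E$. By (R1), it suffices to show that $\rho_{\mathcal E_{r+1}}(C)\le2w+4$ whenever $r<p$ and $C\subseteq U$ is connected with $\kappa(C)\ge r$. We may assume that $C$ includes a member of $\mathcal E_{r+1}$, and so $\kappa(C)=r$.

Consider the separations $(A,B)$ of $U\setminus C$ of order $r$ with $Z_1\setminus C\subseteq A$ and $Z_2\setminus C\subseteq B$. By submodularity, one of the sets $A\setminus B$ is included in all the others; call it $L_1$. Similarly let $L_2$ be the least of the sets $B\setminus A$. Let $Z_j'$ be the set of vertices of $C$ that belong to $Z_j$ or have a neighbour in $L_j$.

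If $Z_1'=\emptyset$, then adding $C$ to the second side of the separation defining $L_1$ gives a separation of $U$ of order $r<p$ between $Z_1$ and $Z_2$. This is impossible. Similarly $Z_2'\neq\emptyset$.

Let $M\subseteq C$ belong to $\mathcal E_{r+1}$. There is a separation $(A,B)$ of $U\setminus M$ of order $r$ with $Z_1\setminus M\subseteq A$ and $Z_2\setminus M\subseteq B$. Since there are $r$ disjoint paths avoiding $C$, the set $A\cap B$ is disjoint from $C$. Hence $L_1\subseteq A\setminus B$ and $L_2\subseteq B\setminus A$, and so $Z_1'\setminus M\subseteq A\setminus B$ and $Z_2'\setminus M\subseteq B\setminus A$. It follows that $M$ meets every $Z_1'$–$Z_2'$ path of $C$, and 3.2 applies. This proves 3.3. ∎

## 4 Cliques and towers

A *model* of $F$ in $G$ assigns disjoint connected sets, its *branch sets*, to the vertices of $F$, with an edge of $G$ between the branch sets of every two adjacent vertices. Part (i) of the following is essentially from [18].

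**4.1** *Let $F$ be a $p$-connected graph with a model in $G$, and let $Z\subseteq V(G)$ with $|Z|=p$. Suppose that no separation $(A,B)$ of order less than $p$ has $Z\subseteq A$ and a branch set included in $B\setminus A$.*

*(i) If $F$ is complete with at least $2p$ vertices, there is a model of $K_p$ in which each branch set contains a vertex of $Z$.*

*(ii) Let $F=K_{p,N}$ with $N\ge p+p^p(n+p)$. Let its branch sets be $X_1,\dots,X_p$ and $C_1,\dots,C_N$, and let $e_{ij}$ be an edge between $X_i$ and $C_j$. Then there are connected sets $X_i'\subseteq X_i$, a set $J$ of $n$ indices, and disjoint paths $P_1,\dots,P_p$, such that:*

- *$e_{ij}$ has an end in $X_i'$ for all $i$ and all $j\in J$; and*
- *$P_i$ runs from $Z$ to $X_i'$, and only its last vertex belongs to $\bigcup_{i'} X_{i'}'\cup\bigcup_{j\in J}C_j$.*

**Proof.** Call a branch set *clean* if it is disjoint from $Z$. We weaken the hypothesis as follows. A branch set that is not clean may be disconnected, provided that each of its components meets $Z$. An edge of $F$ need only be represented if one of its two branch sets is clean. We strengthen (ii) by requiring $C_j$ to be clean for $j\in J$. We use induction on $|V(G)|$.

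Suppose that some edge $uv$ inside a branch set does not have both ends in $Z$. If the hypothesis survives the contraction of $uv$, the result follows by induction. So we may assume there is a separation $(A,B)$ of order exactly $p$, with $u,v\in A\cap B$ and $Z\subseteq A$, and with a branch set included in $B\setminus A$. Let $Z'=A\cap B$. Since $Z'\ne Z$, we have $B\neq V(G)$.

The set $Z'$ meets at most $p-1$ branch sets, so the others correspond to a connected subgraph of $F$. If a branch set is disjoint from $Z'$ and has a vertex in $B\setminus A$, then one of its components is disjoint from $Z$, so it is clean and lies in $B\setminus A$. Following the edges of that connected subgraph, we deduce that every branch set disjoint from $Z'$ is clean and lies in $B\setminus A$.

Hence the intersections of the branch sets with $B$ satisfy the weakened hypothesis in $G[B]$, with $Z'$ in place of $Z$. Indeed, a violating separation $(A',B')$ of $G[B]$ would give the violating separation $(A\cup A',B')$ of $G$. Similarly, Menger's theorem gives $p$ disjoint paths of $G[A]$ from $Z$ to $Z'$. We apply the inductive hypothesis in $G[B]$, and extend the result along these paths.

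So we may assume that every clean branch set is a single vertex, and every other branch set is a subset of $Z$.

In case (i) there are at least $p$ clean vertices, and they are pairwise adjacent. By the hypothesis and Menger's theorem, there are $p$ disjoint paths from $Z$ to them. These paths form the required model.

In case (ii), at least $N-p$ of the sets $C_j$ are clean, and $|X_i|\le p$ for each $i$. So there are vertices $x_i\in X_i$, and a set $D$ of $n+p$ clean vertices $C_j$, for which each $e_{ij}$ has end $x_i$. There are $p$ disjoint paths from $Z$ to $D\cup\{x_1,\dots,x_p\}$; choose them minimal. Extend those that end in $D$ by one edge, to distinct unused vertices $x_i$. Take $X_i'=\{x_i\}$, and choose $J$ from the unused vertices of $D$. This proves 4.1. ∎

Fix $k\ge1$, and let $a=75k$ and $t=225k$. A *clique model* means a model of $K_t$. If $(A,B)$ is a separation of order less than $t$, the branch sets of a clique model that avoid $A\cap B$ all lie on the same side. If they lie in $B\setminus A$, we say the model *points to $B$*.

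A *tangle of order $\theta$* chooses a big side for each separation of order less than $\theta$, so that no three of the subgraphs induced on the small sides have union $G$. Thus a clique model defines a tangle of order $t/3$. A set $Z$ with $|Z|\le\theta$ is *free* if it is not included in the small side of any separation of order less than $|Z|$. Robertson and Seymour [17] showed that the free sets are the independent sets of a matroid. In it, a set has a free subset of size $s\le\theta$ unless it is included in the small side of a separation of order less than $s$.

Let us say $G$ is *tight* if there is no separation $(A,B)$ of order at most $a$ such that one clique model points to $A$ and another points to $B$.

**4.2** *Suppose that $G$ is not tight, and choose such a separation $(A,B)$ of minimum order. Then the graphs obtained from $G[A]$ and $G[B]$ by making $A\cap B$ a clique are proper minors of $G$. Consequently, every graph can be built from tight minors of itself by sums of order at most $a$.*

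**Proof.** Let $Z=A\cap B$, and take a clique model pointing to $A$. At least $t-a\ge2|Z|$ of its branch sets lie in $A\setminus B$. Suppose that a separation $(A',B')$ of $G[A]$ of order less than $|Z|$ has $Z\subseteq A'$, and one of these branch sets lies in $B'\setminus A'$. Then $(B',A'\cup B)$ contradicts the choice of $(A,B)$. So 4.1(i) applies in $G[A]$, and contracting the resulting branch sets makes $Z$ a clique. The same holds for $G[B]$. This proves 4.2. ∎

We define an *$(h,n)$-tower* in $G$, and its $k$ *hubs*, recursively.

- A $(0,n)$-tower is a connected set that includes a clique model. Each of its $k$ hubs is the whole set.
- For $h\ge1$, an $(h,n)$-tower consists of $k$ connected sets (its hubs) and at least $n$ $(h-1,n)$-towers (its *children*), all pairwise disjoint. For each child there is a bijection from the hubs of the tower to the hubs of the child, with an edge between corresponding hubs.

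We also regard a tower as a vertex set, which is connected. Its *limbs* are its children if $h\ge1$; if $h=0$, it is its own only limb. If a minor of $G$ has an $(h,n)$-tower, then so does $G$.

**4.3** *Every graph $H$ of tree-width less than $k$ is a minor of $T\,\square\,K_k$ for some tree $T$ of maximum degree at most three. If $H$ has path-width less than $k$, then $T$ may be a path with $|V(H)|$ vertices. Every graph with an $(n,n)$-tower, where $n\ge|V(T)|+k$, has a $T\,\square\,K_k$ minor.*

**Proof.** Here $\square$ is the Cartesian product. Take a tree-decomposition of $H$ with a tree $T$ of the stated form and with bags of size at most $k$. Colour $V(H)$ with $k$ colours so that the vertices in each bag have distinct colours. Give a vertex $v$ of colour $i$ the branch set $\{(x,i):v\in W_x\}$. This proves the first two assertions.

For the third, embed $T$ in the tree of subtowers of positive height, leaving $k$ unused children at each node. Adding the $i$th unused child to the $i$th hub makes the hubs at that node pairwise adjacent. This proves 4.3. ∎

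**4.4** *Let $M$ be an $(h,n_1)$-tower in $G$, where $n_1\ge k+k^k(n+k)$, and let $Z\subseteq V(G)\setminus M$. Suppose that each limb of $M$ includes a clique model that does not point to $B$ for any separation $(A,B)$ of order less than $k$ with $Z\subseteq A$. Then there are an $(h,n)$-tower $M_0\subseteq M$, and $k$ disjoint paths of $G\setminus M_0$ starting in $Z$, such that the $i$th path ends at a neighbour of the $i$th hub of $M_0$.*

**Proof.** If $h=0$, Menger's theorem gives $k$ disjoint paths from $Z$ to $M$. Choose them minimal and delete their last vertices.

If $h\ge1$, the hubs and children form a model of some $K_{k,N}$ with $N\ge n_1$. Choose $e_{ij}$ to join the $i$th hub to the corresponding hub of the $j$th child. Add $k$ new vertices, each adjacent to all of $Z$. If a separation $(A,B)$ of order less than $k$ has the new vertices in $A$, then $Z\subseteq A$. If also a hub or child lies in $B\setminus A$, then some child does, contrary to the hypothesis. So 4.1(ii) applies to the set of new vertices. Delete the first and last vertex of each resulting path. This proves 4.4. ∎

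## 5 Growing a tower

We keep $k,a,t$ as in Section 4, and write $P_n$ for the $n$-vertex path.

**5.1** *For all $w,n\ge1$ there exist $n'\ge n$ and $r$ with the following property. Let $G,\mathcal L$ be as in Section 3, with $G$ tight. Let $h\ge0$, and let $\mathcal F$ be the family of $(h,n')$-towers of $G$. If $\rho_{\mathcal F}(V(G))>r$, then $G$ has an $(h+1,n)$-tower or a $P_n\,\square\,K_k$ minor. If also $\mathcal P_{4w}\subseteq\mathcal L$, then $G$ has an $(h+1,n)$-tower.*

**Proof.** Let $n_1=k+k^k(n+k)$, $n'=2^wn_1$ and $r_1=2k(2w+4)$. By 3.1, if $r$ is large enough, $G$ has a linked chain with $2^w(2^{3k}n+4n+2)$ gaps, each with interior of rank more than $2^wr_1$.

Call the disjoint paths of this chain *strands*; there are at most $w$ of them. Each strand meets each $S_i$ exactly once. Its subpath from $S_{i-1}$ to $S_i$ lies in the $i$th gap, and is called its *segment* there. A segment has a *left end* in $S_{i-1}$ and a *right end* in $S_i$, and it is *trivial* if these are equal.

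Fix a gap, and a clique model in its interior. We say the model has *type $Y$*, where $Y$ is a set of strands, if:

- either $|Y|=3k$ and all the segments of $Y$ are trivial, or $|Y|=36k$ and none of them is trivial; and
- there are $|Y|$ disjoint paths from distinct branch sets, one to an end of each segment of $Y$, each contained in the interior except for its last vertex.

The *region* of $Y$ in this gap is the subgraph induced on the interior together with the segments of $Y$.

(1) *Every clique model in the interior of a gap has a type.*

Choose one vertex from each branch set. Suppose that the gap does not contain $a+1$ disjoint paths from these vertices to its boundary. Then there is a separation $(A,B)$ of $G$ of order at most $a$, with the chosen vertices in $B$ and with $B$ included in the gap. Our model points to $B$, and a clique model in the interior of another gap points to $A$, contrary to tightness.

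So there are $75k+1$ such paths, and we choose them minimal. Either $3k$ of them end on trivial segments, or they meet at least $36k$ non-trivial segments. This proves (1).

(2) *Let $(A,B)$ be a separation of the region of $Y$, of order $c<t$. If a clique model of type $Y$ points to $B$, then all but at most $3c$ of the segments of $Y$ lie in $B\setminus A$.*

Each segment of $Y$ is joined by its own path to its own branch set. If $A\cap B$ avoids the segment, the path and the branch set, then all three lie in $B\setminus A$. This proves (2).

Say a tower *has type $Y$* if each of its limbs includes a clique model of type $Y$. There are at most $2^w$ types. So by (1), and by discarding children, every member of $\mathcal F$ in the interior of a gap includes an $(h,n_1)$-tower that has a type. By (R2), for each gap there is a type $Y$ such that the $(h,n_1)$-towers of type $Y$ have rank more than $r_1$ in its interior. Choose $Y$ that occurs in this way for at least $2^{3k}n+4n+2$ gaps, and call these gaps *good*.

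(3) *If $|Y|=3k$, then $G$ has an $(h+1,n)$-tower.*

In each good gap, let $Z$ be the set of vertices of the segments of $Y$, and take an $(h,n_1)$-tower of type $Y$. By (2), we may apply 4.4 in the region of $Y$. Shorten the resulting paths so that only their first vertices are in $Z$.

For some $n$ good gaps, these paths start on the same $k$ strands. Those strands avoid the interiors of all good gaps. Together with the paths attached to them, they are the hubs of an $(h+1,n)$-tower. This proves (3).

So we may assume that $|Y|=36k$. Take every second good gap, to obtain gaps that we number $0,1,\dots,2n$ in order. Their regions are pairwise disjoint, because each strand of $Y$ has a non-trivial segment between any two of them. Between these regions we shall use only the strands of $Y$.

(4) *In each of these regions there is a model of $K_{12k}$, of which $6k$ branch sets contain left ends of segments of $Y$ ("entrances"), and the other $6k$ contain right ends ("exits").*

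Take a clique model of type $Y$, and consider its tangle in the region. By (2), the left ends of the segments of $Y$ include a free set of size $12k$, and so do the right ends. Hence there is a free set consisting of $6k$ left ends and $6k$ right ends. Now apply 4.1(i). This proves (4).

We use the models of (4) in the even-numbered gaps. For odd $j$, let $Z_1$ be the set of left ends, in gap $j$, of the strands through the exits of gap $j-1$. Let $Z_2$ be the set of right ends, in gap $j$, of the strands through the entrances of gap $j+1$. Let $R$ be the region of $Y$ in gap $j$.

(5) *$R$ contains $2k$ disjoint $Z_1$–$Z_2$ paths.*

Otherwise a separation of $R$ of order less than $2k$ has $Z_1$ in one side and $Z_2$ in the other. A clique model of type $Y$ points to one of the sides. Since $|Z_1|=|Z_2|=6k$, this contradicts (2), and proves (5).

Extend $k$ of these paths along the strands, so that they join exits of gap $j-1$ to entrances of gap $j+1$, and do this for every odd $j$. In each even gap, pair the branch sets at which paths arrive with those from which paths depart. This gives a model of $P_n\,\square\,K_k$. So we may now assume that $\mathcal P_{4w}\subseteq\mathcal L$, and we choose the paths more carefully.

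(6) *There are an $(h,n)$-tower $M_0$ in the interior of gap $j$, and $2k$ disjoint paths of $R\setminus M_0$ starting in $Z_1$, such that $k$ of them end in $Z_2$, and the other $k$ end at neighbours of the respective hubs of $M_0$.*

By (5), 3.3 and the choice of $r_1$, there is an $(h,n_1)$-tower $M$ of type $Y$ such that $R\setminus M$ contains $2k$ disjoint $Z_1$–$Z_2$ paths. By (2), we may apply 4.4 to $M$ and $Z_1$ in $R$, obtaining a tower $M_0\subseteq M$.

Form $R'$ from $R\setminus M_0$ by adding vertices $b_1,\dots,b_k$, where $b_i$ is adjacent to the neighbours of the $i$th hub of $M_0$. The sets that can be linked into $Z_1$ by disjoint paths of $R'$ are the independent sets of a matroid [12]. The set $\{b_1,\dots,b_k\}$ is independent, and so is some $2k$-subset of $Z_2$. Hence the former can be extended to an independent set by adding $k$ vertices of $Z_2$. This proves (6).

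Extend the paths of (6) along the strands, back to the exits of gap $j-1$ and, for those ending in $Z_2$, on to the entrances of gap $j+1$. In an even gap we now have up to three sets of $k$ paths, ending in distinct branch sets of the model from (4). One set arrives from the previous even gap, one departs to the next, and one departs to a tower. Group these branch sets into $k$ groups, each with one from each set. The union of each group is connected.

These unions and paths form $k$ disjoint connected sets, which are the hubs of an $(h+1,n)$-tower. Its children are the $n$ towers given by (6). This proves 5.1. ∎

## 6 The proofs of 2.1, 2.2 and 2.3

In each case, let $\mathcal I$ be the ideal of graphs under consideration. Choose $w$ and $\mathcal L$ as follows.

- For 2.1, let $w\ge1$ be the number given by 1.3, and let $\mathcal L=\mathcal N_{4w+1}$.
- For 2.2, use 1.2 to choose $w$ such that all members of $\mathcal I$ have tree-width less than $w$, and let $\mathcal L=\mathcal P_{4w}$.
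- For 2.3, choose $w$ in the same way, and let $\mathcal L=\mathcal V_w$.

Every member of $\mathcal I$ then satisfies the assumptions of Section 3. Write $\mathcal D_m$ for $\mathcal D_m(\mathcal K_t,t,\mathcal L)$. We claim that for all $h\ge0$ and $n\ge|V(H)|$, there exists $m(h,n)$ such that every $G\in\mathcal I$ with no $(h,n)$-tower belongs to $\mathcal D_{m(h,n)}$.

If $h=0$, then $G$ has no $K_t$ minor, and we take $m(0,n)=0$. Assume the claim for $h$, and let $G\in\mathcal I$ have no $(h+1,n)$-tower. By 4.2, we may assume that $G$ is tight. In the case of 2.3, $G$ has no $P_n\,\square\,K_k$ minor, by 4.3. So in all three cases, 5.1 shows that the $(h,n')$-towers have rank at most $r$.

Thus $r$ rounds of deleting layers leave a member of $\mathcal I$ with no $(h,n')$-tower. Since disjoint unions are sums of order zero, $G\in\mathcal D_{r+m(h,n')}$. This proves the claim.

By 4.3, for some $n\ge |V(H)|$ no member of $\mathcal I$ has an $(n,n)$-tower, and so $\mathcal I\subseteq\mathcal D_{m(n,n)}$. For 2.3, we replace each $\mathcal V_w$-layer by $w$ single vertices. This proves 2.1, 2.2 and 2.3. ∎

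## 7 The proof of 2.4

Let $G^{(2)}$ be obtained from $G$ by replacing each vertex by two adjacent *twins*, and each edge by all four edges between the corresponding pairs. If $G$ is the $s\times s$ grid, then $G^{(2)}$ has a $K_s$ minor: the $i$th branch set consists of the first twins in row $i$ and the second twins in column $i$.

We shall apply 5.1 to $G^{(2)}$. The main task is to show that if $G$ excludes a $k$-outerplanar graph, then $G^{(2)}$ excludes a graph of tree-width bounded in terms of $k$. We begin with four lemmas.

**7.1** *Take a model of $F$ in $G$, and a $\mathcal P_m$-layer $X$ of $G$. The vertices of $F$ whose branch sets meet $X$ form a $\mathcal P_m$-layer of $F$.*

**Proof.** The intersections of their branch sets with $X$ form a model of the new torso in the old one. This proves 7.1. ∎

Let $\Pi(c,h,n)$ be obtained from the complete $n$-ary rooted tree of height $h$ by replacing each node by a $c$-vertex clique, and joining the cliques of adjacent nodes completely. It has tree-width less than $2c$, and it remains connected when fewer than $c$ vertices are deleted. The *branch* at a node $y$ is the subgraph formed by $y$ and its descendants, and the *height* of $y$ is the height of this branch.

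**7.2** *Let $c\ge3$ and $h\ge m+3$, and let $n$ be large enough in terms of $m$. Every $\mathcal N_m$-layer of $\Pi(c,h,n)$ is disjoint from the branch at some node of depth $m+3$.*

**Proof.** Graphs in $\mathcal N_m$ have bounded average degree, so we may assume that $K_n\notin\mathcal N_m$, and that $n\ge2m+9$. Suppose that a layer $X$ meets all the branches at depth $m+3$.

Let $v$ belong to a node of depth at most $m+2$. If $v\notin X$, then the component of $\Pi(c,h,n)\setminus X$ containing $v$ has a neighbour in $X$ within the branch at each of the $n$ children of that node. This gives a $K_n$ in the torso of $X$, which is impossible. So the torso contains $\Pi(c,m+2,n)$. After deleting at most $m$ vertices, a copy of $\Pi(c,m+1,n)$ remains, each edge of which is in the surface or in a vortex.

We claim that in this copy, each node of height $j$ contains the root of a complete ternary tree of height $j$, made of vortex edges and contained in its branch. This is trivial for $j=0$. For $j\ge1$, take such a root in each of the $n$ children, and fix three vertices of the node. Since $K_{3,2m+3}$ has Euler genus more than $m$, at least seven of the roots are joined to one of the three vertices by a vortex edge. So three of them are joined to the same vertex, which proves the claim.

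Thus some vortex contains a complete ternary tree of height $m+1$. But this tree has path-width $m+1$, a contradiction. This proves 7.2. ∎

We need a theorem of Marx, Seymour and Wollan [11]:

**7.3** *For all $g\ge s\ge1$ there exists $\theta$ such that, if $Z$ is a free set of size $s$ for a tangle of order at least $\theta$ in $G$, then $G$ has a model of the $g\times g$ grid in which the first $s$ branch sets of the first column each contain a vertex of $Z$.*

An *arc-grid* is obtained from a grid with at least two columns by adding edges (*arcs*) between vertices of its bottom row, so that no two arcs cross.

**7.4** *Every $k$-outerplanar graph $H$ is a minor of an arc-grid with $k$ rows.*

**Proof.** Add a vertex $o$ in the infinite region, and add edges, preserving planarity, so that every vertex has distance at most $k$ from $o$. Take a breadth-first spanning tree rooted at $o$, and walk around it, starting from $o$. Create a column for a vertex $v\neq o$ when we first meet $v$, and another each time we pass the end at $v$ of an edge of $H$ not in the tree. These edges give non-crossing arcs between their columns.

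In a column for $v$, label row $i$ with the ancestor of $v$ at depth $i$, or with $v$ itself if $v$ has depth less than $i$. The columns for a vertex $u$ and its descendants are consecutive, so the grid vertices labelled $u$ form a connected set. Tree edges of $H$ are represented by vertical edges, and the other edges by arcs. This proves 7.4. ∎

**7.5** *For every $k\ge1$ there exists $K$ with the following property. For every arc-grid $J$ with $k$ rows and every $w\ge1$, there exist $h,n$ such that if $G$ has tree-width less than $w$ and $G^{(2)}$ has a $\Pi(K,h,n)$ minor, then $G$ has a $J$ minor.*

**Proof.** Let $p=36k^2$ and $q=21p$. Since a planar drawing can be approximated in a fine enough grid, we can choose $g\ge7p$ such that:

($\ast$) Let $F$ be drawn in a disc with all its vertices on the boundary, and assign these vertices, in their cyclic order, to some of the first $7p$ vertices of the first column of the $g\times g$ grid. Then the grid has a model of $F$ in which each branch set meets the first column in just its assigned vertex.

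Choose $K=6\theta$, where $\theta\ge10q$ satisfies 7.3 for $g$ and all $s\le7p$. Given $w$, choose $n>2p$ that satisfies 7.2 for $m=8w+2$. "Layer" now means $\mathcal P_{4w}$-layer.

Let $G$ have tree-width less than $w$, and fix a model of $\Pi(K,h,n)$ in $G^{(2)}$. For each node $y$, let $U_y$ be the projection to $G$ of the model of the branch at $y$; this is a connected set. Choose one vertex from each of the $K$ branch sets of $y$ itself, and let $V_y$ be the projection of these vertices. So $|V_y|\ge K/2$.

Let $(A,B)$ be a separation of order $c<\theta$ of an induced subgraph that includes $U_y$. At most $2c$ branch sets have projections meeting $A\cap B$. The other branch sets of the branch at $y$ all project to the same side, say into $B\setminus A$, and we say $y$ *points to $B$*. Then:

- every descendant of $y$ points to $B$; and
- all but at most $2c$ vertices of $V_y$ lie in $B\setminus A$.

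This defines a tangle of order $\theta$ in the subgraph, and we speak of sets being *free for $y$*.

(1) *Let $U_y\subseteq I\subseteq V(G)$, where $y$ has height at least $j+i(8w+5)$. After any $i$ rounds of deleting layers from $I$, some remaining component $C$ includes $U_z$ for a descendant $z$ of $y$ of height at least $j$. Moreover, $|N(C)|\le|N(I)|+i(4w+1)$.*

Doubling a layer gives a $\mathcal P_{8w+1}$-layer of the doubled graph. So by 7.1 and 7.2, each round leaves intact some branch whose height is smaller by $8w+5$. The neighbours of a component in the layer just deleted form a clique of its torso, so there are at most $4w+1$ of them. This proves (1).

A *pocket for $z$* is a connected set $D\supseteq U_z$ such that every $Z\subseteq N(D)$ with $|Z|\le p$ is free for $z$ in $G[D\cup Z]$.

(2) *For all $i,j$ there exists $j'$ with the following property. If $y$ has height at least $j'$, and $U_y\subseteq I$ with $|N(I)|\le2w$, then the family of pockets for descendants of $y$ of height at least $j$ has rank more than $i$ in $I$.*

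Suppose not, and let $b=2w+i(4w+1)$. By (1), if $j'$ is large enough, there is a connected $C\subseteq I$ that includes no such pocket, with $|N(C)|\le b$, and that includes $U_z$ for a descendant $z$ of $y$ of height at least $j+b$. So we may choose a connected $D\subseteq C$ and a descendant $z$ of $y$, with $U_z\subseteq D$ and with $z$ of height at least $j+|N(D)|$, such that $|N(D)|$ is minimum.

Since $D$ is not a pocket for $z$, there exist $Z\subseteq N(D)$ and a separation $(A,B)$ of $G[D\cup Z]$ of order less than $|Z|\le p$, such that $Z\subseteq A$ and $z$ points to $B$. Since $n>2p$, some child $z'$ of $z$ has $U_{z'}\subseteq B\setminus A$. The component of $B\setminus A$ that includes $U_{z'}$ has all its neighbours in $(A\cap B)\cup(N(D)\setminus Z)$. This contradicts the choice of $D$, and proves (2).

(3) *For every $j$, if $h$ is large enough then the following holds. Let $Z$ be free for the root, with $|Z|=p$. Then there are pockets $D_1,D_2$ for nodes of height at least $j$, disjoint and with no edges between them, and a node $x$, such that $G\setminus(D_1\cup D_2)$ includes $U_x$ and contains:*

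- *$p$ disjoint paths from $Z$ to $V_x$; and*
- *for each $i=1,2$, a set of $q$ disjoint paths from $N(D_i)$ to $V_x$.*

Take $j'$ from (2), with $i=10q(2w+4)$. By (1) and 3.1, there is a chain with three gaps whose interiors include $U_x$, $U_{y_1}$ and $U_{y_2}$ respectively, for some nodes $x,y_1,y_2$ of height at least $j'$. Call the last two interiors $I_1,I_2$.

All nodes point the same way in $G$. So by Menger's theorem, $G$ contains $p$ disjoint paths from $Z$ to $V_x$, and $5q$ disjoint paths from $V_y$ to $V_x$ for every node $y$.

By (2), 3.3 and (R2), there is a pocket $D_1\subseteq I_1$, for a node $z_1$ of height at least $j$, such that $G\setminus D_1$ still contains $p$ disjoint $Z$–$V_x$ paths, and still contains $5q$ disjoint $V_{y_2}$–$V_x$ paths. It also contains $q$ disjoint $N(D_1)$–$V_x$ paths, obtained by shortening paths of $G$ from $V_{z_1}$.

In the same way, there is a pocket $D_2\subseteq I_2$, for a descendant $z_2$ of $y_2$ of height at least $j$, such that $G\setminus(D_1\cup D_2)$ still contains $p$ disjoint $Z$–$V_x$ paths, and still contains $q$ disjoint $N(D_1)$–$V_x$ paths.

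Suppose that a separation $(A,B)$ of $G\setminus D_1$ of order $c<q$ has $V_{z_2}\subseteq A$ and $V_x\subseteq B$. Then $z_2$, and hence $y_2$, points to $A$, while $x$ points to $B$. So there are at most $5c$ disjoint $V_{y_2}$–$V_x$ paths in $G\setminus D_1$, a contradiction. Thus $G\setminus D_1$ contains $q$ disjoint paths from $V_{z_2}$ to $V_x$. Shortening them gives the required paths from $N(D_2)$. This proves (3).

The *terminals* $u_1,\dots,u_{2k}$ of an arc-grid with $k$ rows are the vertices of its first column from top to bottom, followed by those of its last column from bottom to top.

(4) *For every $\ell\ge2$, if $h$ is large enough then the following holds. Let $J$ be an arc-grid with $k$ rows and at most $\ell$ columns, and let $Z$ be a linearly ordered set of size $p$ that is free for the root. Then $G$ has a model of $J$ such that, for some $z_1<\dots<z_{2k}$ in $Z$, the branch set of $u_i$ contains $z_i$ for each $i$.*

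We prove this for all $G$ simultaneously, by induction on $\ell$. If $J$ has two columns, it can be drawn in a disc with its terminals in order on the boundary. Apply 7.3 to $Z$. By the Erdős–Szekeres theorem, some $2k$ vertices of $Z$ occur monotonically along the first column of the resulting grid, and ($\ast$) gives the model.

So assume that $J$ has $\ell\ge3$ columns. Let $l<\ell$ be maximum such that the bottom vertices of columns $1$ and $l$ are adjacent. Then $J$ is the union of an arc-grid $J_1$ on columns $1,\dots,l$, an arc-grid $J_2$ on columns $l,\dots,\ell$, and possibly an arc between columns $1$ and $\ell$. Apply (3), with $j$ large enough for the inductive hypothesis, and let $G'=G\setminus(D_1\cup D_2)$.

If $G'$ contains $s$ disjoint paths from a set $Y$ to $V_x$, then every separation of $G'$ with $Y$ in its small side has order at least $s/3$. By the matroid property, there are therefore disjoint sets $Z_0\subseteq Z$, $Z_1\subseteq N(D_1)$ and $Z_2\subseteq N(D_2)$, of sizes $p/3$, $3p$ and $3p$, whose union is free for $x$ in $G'$. Apply 7.3 to this union in $G'$.

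Scan down the first column of the resulting grid. As soon as we have passed a third of one of the three sets, assign the interval scanned to that set, and continue with the other sets. This gives three disjoint intervals, containing respectively $4k^2$ vertices of $Z_0$, a $p$-subset $Z_1'$ of $Z_1$, and a $p$-subset $Z_2'$ of $Z_2$.

In the first of these, choose $z_1<\dots<z_{2k}$ occurring monotonically. Orient the boundary cycle of the grid so that they increase. Exchanging the names of the two pockets if necessary, we may assume that in this orientation they are followed by $Z_2'$ and then by $Z_1'$. Order each of $Z_1',Z_2'$ against the orientation.

Since $D_i$ is a pocket, the inductive hypothesis gives a model of $J_i$ in $G[D_i\cup Z_i']$, with $2k$ chosen vertices of $Z_i'$ representing its terminals. Going around the boundary of the grid, the $6k$ chosen vertices represent, in order:

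- column $1$ downwards and column $\ell$ upwards (the vertices $z_1,\dots,z_{2k}$);
- column $\ell$ downwards and column $l$ upwards (in $Z_2'$);
- column $l$ downwards and column $1$ upwards (in $Z_1'$).

Join each two chosen vertices that represent the same vertex of $J$, and also join $z_k$ to $z_{k+1}$. This graph can be drawn in a disc without crossings. So by ($\ast$) it has a model in the grid, which avoids the unchosen vertices of $Z_1'\cup Z_2'$. Together with the models of $J_1$ and $J_2$, this gives the required model of $J$, and proves (4).

There is a free set of size $p$ for the root, since $\theta\ge p$. So (4) proves 7.5. ∎

**Proof of 2.4.** Let $K$ be as in 7.5. We use Sections 4 and 5 with $2K$ in place of $k$, so that $t=450K$. By 1.2, choose $c\ge t$ such that every graph with no $t\times t$ grid minor has tree-width less than $c$.

Let $H$ be $k$-outerplanar. By 1.2, there exists $w$ such that $G^{(2)}$ has tree-width less than $w$ whenever $G$ has no $H$ minor. By 7.4 and 7.5, these graphs $G^{(2)}$ all exclude one fixed graph of tree-width less than $2K$. So by 4.3, they have no $(n,n)$-tower, for some fixed $n$.

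It therefore suffices to show, by induction on $h$, that for all $h,n$ there exists $m$ such that the following holds. If $G^{(2)}$ has tree-width less than $w$ and has no $(h,n)$-tower, then $G\in\mathcal D_m(\mathcal V_c,c,\mathcal P_{4w})$.

If $h=0$, then $G^{(2)}$ has no $K_t$ minor. So $G$ has no $t\times t$ grid minor, and hence has tree-width less than $c$. Thus $G\in\mathcal D_0$.

For the inductive step, suppose first that $G^{(2)}$ is not tight, and choose $(A,B)$ as in 4.2. If a vertex of $A\cap B$ had its twin in $A\setminus B$, say, we could remove that vertex from $B$ and reduce the order. So $A$ and $B$ are unions of pairs of twins. Hence $G$ is a sum, of order less than $c$, of smaller graphs $G_1,G_2$ such that $G_1^{(2)}$ and $G_2^{(2)}$ are minors of $G^{(2)}$. By induction on $|V(G)|$, we may therefore assume that $G^{(2)}$ is tight.

If $G^{(2)}$ has no $(h+1,n)$-tower, then by 5.1 its $(h,n')$-towers have rank at most $r$. By 7.1, the projection of a layer of $G^{(2)}$ is a layer of $G$, and the same holds for induced subgraphs. So $r$ rounds of deleting layers from $G$ leave a graph whose double has no $(h,n')$-tower. The inductive hypothesis applies to this graph. This proves 2.4. ∎

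## 8 The converses

The first result gives the converses of 2.1, 2.2 and 2.3, and completes the proof of 2.5.

**8.1** *Let $c\ge3$ and $m\ge0$. There is a graph of tree-width less than $2c$ that does not belong to $\mathcal D_m(\mathcal K_c,c,\mathcal N_m)$, and is not a minor of any member of $\mathcal D_m(\mathcal K_c,c,\mathcal P_m)$. There is a graph of path-width less than $2c$ that is not a minor of any member of $\mathcal D_m(\mathcal K_c,c,\mathcal V_1)$.*

**Proof.** Choose $n$ satisfying 7.2 for $m+1$, and let $\Pi_j=\Pi(c,1+j(m+4),n)$. We show by induction on $j$ that $\Pi_j$ is not a subgraph of any member of $\mathcal D_j(\mathcal K_c,c,\mathcal N_m)$, and is not a minor of any member of $\mathcal D_j(\mathcal K_c,c,\mathcal P_m)$.

Since $\Pi_j$ is $c$-connected, if it is a subgraph or minor of a sum of order less than $c$, then it is a subgraph or minor, respectively, of one of the two summands. So we may ignore sums. The case $j=0$ follows, because $\Pi_0$ contains $K_c$.

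For $j\ge1$, a layer of the host graph gives an $\mathcal N_{m+1}$-layer of $\Pi_j$: by restriction in the first case, and by 7.1 in the second. By 7.2, deleting it leaves a copy of $\Pi_{j-1}$. The claim follows, and $\Pi_m$ is the first graph we need.

For the second, replace the tree by a path with $2^{j+1}$ nodes. The resulting graph is $c$-connected and has path-width less than $2c$. Deleting one vertex leaves a copy of the corresponding graph for $j-1$, and the same induction applies. This proves 8.1. ∎

Finally, here is the converse of 2.4.

**8.2** *For every $c\ge1$ there exists $k$ such that, for every $m$, some $k$-outerplanar graph is not a minor of any member of $\mathcal D_m(\mathcal V_c,c,\mathcal P_m)$.*

**Proof.** Let $s=4c+2$ and $k=3s$. If $G\in\mathcal D_m(\mathcal V_c,c,\mathcal P_m)$, then doubling every step of its construction shows that
$$G^{(2)}\in\mathcal D_{m}(\mathcal K_{2c+1},2c+1,\mathcal P_{2m+1}).$$
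By 8.1 and 4.3, there is a tree $T$ of maximum degree at most three, independent of $G$, such that $G^{(2)}$ has no $T\,\square\,K_s$ minor.

Take a $3s\times3s$ grid for each node of $T$, and divide its first column into three intervals of $s$ vertices. For each edge of $T$, join an interval of one of the two corresponding grids to an interval of the other by a matching, using each interval at most once. This can be done in the plane so that the last column of every grid is incident with the infinite region. The resulting graph $H$ is then $k$-outerplanar.

As we saw at the start of Section 7, each doubled grid has a model of $K_{3s}$ in which the $i$th branch set contains a twin of the $i$th vertex of the first column. Group these branch sets into $s$ triples, with one from each interval, consistently with the matchings. This gives a model of $T\,\square\,K_s$ in $H^{(2)}$. So $H$ is not a minor of $G$. This proves 8.2. ∎
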